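# A short proof that averaging binary time series under dynamic time warping is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulteau, Froese and Niedermeier proved that computing a mean of $k$ binary time series under dynamic time warping is NP-hard, is W[1]-hard in $k$, and has no $\rho(k)\,n^{o(k)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails. We give a short proof that assumes only the hardness of Multicolored Clique. We encode letters by numbers very close to $1/2$ and round the resulting series to binary ones. One algebraic identity then shows that finding a mean amounts to finding a shortest common supersequence.

## 1. Introduction

A *time series* is a nonempty finite sequence of numbers. A *warping path* between series $x$ and $z$ is a sequence $P$ of index pairs from $(1,1)$ to $(|x|,|z|)$ with steps in $\{(1,0),(0,1),(1,1)\}$. It *matches* $x_i$ with $z_l$ if $(i,l)\in P$. Put

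$$\operatorname{cost}_P(x,z)=\sum_{(i,l)\in P}(x_i-z_l)^2,\qquad D(x,z)=\min_P\operatorname{cost}_P(x,z).$$

Thus $D$ is the squared dynamic time warping (DTW) distance. In **DTW-Mean** we are given a list of rational time series $x^1,\dots,x^k$ of length at most $n$ and a rational $c$. We must decide whether some rational time series $z$, of any length, satisfies

$$F(z):=\sum_{j} D(x^j,z)\le c.$$

**Theorem 1** (Bulteau, Froese and Niedermeier [1, Theorem 3]). *DTW-Mean with input series over $\{0,1\}$ is*

1. *NP-hard,*
2. *W[1]-hard with respect to the number $k$ of series, and*
3. *not solvable in time $\rho(k)\,n^{o(k)}$ for any computable $\rho$, unless the ETH fails.*

### Previous work

Brill et al. [2] solve DTW-Mean in time $O(n^{2k+1}2^kk)$, so part 3 is tight up to a constant factor in the exponent. They also show that the problem is polynomial if both the inputs and $z$ must be binary.

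The proof in [1] reduces Regular Multicolored Clique to a gap version of a circular string alignment problem, and reduces that problem to DTW-Mean. It classifies the positions of a mean, splits their cost into three parts, and controls the drift of warping paths over "regular" and "irregular" intervals. It is the only proof for binary inputs that I know of.

Buchin, Driemel and Struijs [3] gave a simpler proof, which also covers DTW with other exponents. Their inputs take three values, so their result does not imply Theorem 1. They pass through a supersequence problem with prescribed letter counts, and rely on the hardness of Shortest Common Supersequence over a two-letter alphabet [4, 5].

### What is new

The contribution is a new proof of Theorem 1 in full. Recall that **Shortest Common Supersequence (SCS)** asks whether given words are all subsequences of a single word of length at most $t$.

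* Section 2 reduces SCS with $k$ words over an **arbitrary** alphabet to DTW-Mean with $3k$ **binary** series. The analysis rests on one identity, valid for every $z$ and every warping path. It needs no structural facts about optimal means and no gap in the source problem.
* Since the alphabet may be large, we do not need the theorems of [4, 5]. Section 3 proves the required hardness of SCS in a few paragraphs.

Circular strings play no role in this proof. For completeness, an independent appendix gives a short proof of the two theorems of [1] about them.

Starting from supersequences, and forcing letters by long runs, are ideas used in [3]. A one-entry input series that charges the entries of the mean appears in [1]. Rounding partial sums is the classical device behind mechanical words and error diffusion. The new step is to combine these at values near $1/2$, where every letter has almost the same price and rounding has almost no effect.

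We use one external result. In **Multicolored Clique** we are given a graph whose vertex set $\{1,\dots,N\}$ is partitioned into nonempty independent sets $V_1,\dots,V_k$, and we ask whether it has a clique of size $k$.

**Fact** ([6]; see [7, Chapters 13–14]). *Multicolored Clique is NP-hard and W[1]-hard in $k$. It has no $\rho(k)\,N^{o(k)}$-time algorithm for any computable $\rho$, unless the ETH fails.*

## 2. From supersequences to binary means

The *rounding* of a series $y$ with entries in $[0,1]$ is the binary series $x$ given by

$$x_i=\lfloor y_1+\dots+y_i\rfloor-\lfloor y_1+\dots+y_{i-1}\rfloor .$$

Over any interval of indices, the sum of $x_i-y_i$ telescopes to a difference of two fractional parts. It therefore lies in $(-1,1)$.

Write $(0)$ and $(1)$ for the two binary series of length one.

**Lemma 2.** *Let $x$ be the rounding of $y$, let $z$ be any real series, and let $P$ be any warping path between $x$ and $z$. Then*

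$$\operatorname{cost}_P(x,z)+D((0),z)+D((1),z)=\sum_{(i,l)\in P}y_i(1-y_i)+\operatorname{cost}_P(y,z)+\sum_{l}\pi_l,$$

*where the "prices" $\pi_l$ satisfy*

$$2\left(\tfrac12-u_l\right)^2\le\pi_l\le2\left(\tfrac12+u_l\right)^2,\qquad u_l=\left|z_l-\tfrac12\right|.$$

*Proof.* Since $x_i^2=x_i$, we have

$$(x_i-z_l)^2=y_i(1-y_i)+(y_i-z_l)^2+(x_i-y_i)(1-2z_l).$$

Sum this over $P$. The indices $i$ matched with a fixed $l$ form an interval, so their terms $x_i-y_i$ add up to some $e_l\in(-1,1)$. Adding $D((0),z)=\sum_l z_l^2$ and $D((1),z)=\sum_l(1-z_l)^2$ gives the identity, with

$$\pi_l=z_l^2+(1-z_l)^2+e_l(1-2z_l).$$

The first two terms sum to $\frac12+2u_l^2$, and the last has absolute value at most $2u_l$. ∎

So no price is negative, and an entry near $1/2$ has price near $1/2$.

**Proposition 3.** *SCS with $k$ words reduces in polynomial time to DTW-Mean with $3k$ binary series.*

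*Proof.* Let $(s_1,\dots,s_k;t)$ be the instance. We may assume that the words are nonempty and that $1\le t\le\sum_j|s_j|$.

We may also assume that adjacent letters in each word differ. To arrange this, replace each letter $a$ by $aa'$, where $a'$ is a new letter, and double $t$. A solution of the old instance doubles to a solution of the new one. Conversely, a solution of the new instance has at most $t$ unprimed letters or at most $t$ primed letters, and those letters spell a solution of the old one.

**Construction.** Let the letters that occur be $1,\dots,m$. Put

$$\delta=\frac1{12(t+1)},\qquad \gamma=\frac{\delta}{m+1},\qquad M=\frac{4kt}{\gamma^2},\qquad \theta_a=\frac12+a\gamma .$$

Note that $M$ is an integer and $M\ge t$. Say that a real number *reads* the letter $a$ if its distance from $\theta_a$ is less than $\gamma/2$. A number reads at most one letter, and if it reads one, it lies in $[\frac12,\frac12+\delta]$.

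Obtain $y^j$ from $s_j$ by replacing each letter $a$ with a run of $M$ copies of $\theta_a$. Let $x^j$ be the rounding of $y^j$. The DTW-Mean instance consists of

$$x^1,\dots,x^k,\qquad k\text{ copies of }(0),\qquad k\text{ copies of }(1),$$

with threshold

$$c=C+k\left(\frac t2+\frac14\right),\qquad\text{where } C=\sum_{j}\sum_i y^j_i(1-y^j_i).$$

All of this can be computed in polynomial time.

Fix any $z$ and any warping paths $P_j$ between $x^j$ and $z$. Apply Lemma 2 for each $j$, and call the prices $\pi_{j,l}$. Every entry of $y^j$ is matched at least once, so the total cost for the $3k$ series is at least

$$C+\sum_{j=1}^k\Big(\operatorname{cost}_{P_j}(y^j,z)+\sum_l\pi_{j,l}\Big).\tag{1}$$

It equals (1) if every entry of every $y^j$ is matched exactly once.

**A short supersequence gives a cheap mean.** Let $w$ be a common supersequence, padded to length exactly $t$, and let $z=(\theta_{w_1},\dots,\theta_{w_t})$.

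For each $j$, cut $w$ into $|s_j|$ consecutive pieces such that the $r$-th piece contains the $r$-th letter of $s_j$, and mark one such occurrence in each piece. Match the $r$-th run of $y^j$, in order, with the $r$-th piece of $z$. Each unmarked position receives one entry of the run, and the marked position receives all the others. This is possible because $M\ge t$.

Every entry of $y^j$ is matched exactly once. Only unmarked positions contribute to $\operatorname{cost}_{P_j}(y^j,z)$, each at most $\delta^2$. So each of the $k$ summands in (1) is at most

$$t\delta^2+2t\left(\tfrac12+\delta\right)^2\le \frac t2+3t\delta\le\frac t2+\frac14 .$$

Hence $F(z)\le c$.

**A cheap mean gives a short supersequence.** Suppose $F(z)\le c$, and take optimal paths $P_j$. The costs and prices in (1) are nonnegative, and their sum is at most $k(\frac t2+\frac14)$. Let $w$ be the word read by the entries of $z$ from left to right, skipping entries that read no letter.

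An entry that reads a letter has price at least $2(\frac12-\delta)^2\ge\frac12-2\delta$ for every $j$. If $|w|\ge t+1$, the prices alone would sum to at least

$$k(t+1)\left(\tfrac12-2\delta\right)=k\left(\tfrac t2+\tfrac13\right),$$

which is too much. So $|w|\le t$.

Next consider the run of $y^j$ that replaces a letter $a$ of $s_j$. Some entry of this run is matched with an entry of $z$ that reads $a$. Otherwise the run would contribute at least $M\gamma^2/4=kt$, which is again too much. Choose one such entry of $z$ for each run. The chosen positions are nondecreasing because $P_j$ is monotone. They are strictly increasing because adjacent letters of $s_j$ differ. So every $s_j$ is a subsequence of $w$. ∎

## 3. From cliques to supersequences

**Proposition 4.** *Multicolored Clique with $k$ classes reduces in polynomial time to SCS with $k+1$ words.*

*Proof.* For a vertex $v$, let $B_v$ be the word that lists, in increasing order, the vertices other than $v$ that are not adjacent to $v$.

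Choose any $v_i\in V_i$ for $i=1,\dots,k$. Every unchosen vertex of $V_i$ occurs in $B_{v_i}$, because $V_i$ is independent. A chosen vertex occurs in none of $B_{v_1},\dots,B_{v_k}$ exactly when it is adjacent to all other chosen vertices. Hence:

> $(*)$ The vertices $v_1,\dots,v_k$ form a clique if and only if $B_{v_1},\dots,B_{v_k}$ together use at most $N-k$ distinct letters.

**Construction.** The letters are the vertices and $k$ *separators* $\sigma_1,\dots,\sigma_k$. Products and powers of words denote concatenation. Put

$$U=(1\,2\cdots N)^N,\qquad H=\sigma_1^N\sigma_2^N\cdots\sigma_k^N,$$

$$s_0=U\,H\,H\,U,\qquad s_i=\sigma_i^N\prod_{v\in V_i}\big(B_v\,\sigma_i^N\big)\quad(1\le i\le k).$$

Let $h$ be the total number of occurrences of separators in $s_1,\dots,s_k$, and set

$$t=2|U|+h+(N-k).$$

**A clique gives a short supersequence.** Let $v_1,\dots,v_k$ be a clique with $v_i\in V_i$. Let $X$ list the other $N-k$ vertices in increasing order, so that each $B_{v_i}$ is a subsequence of $X$. Write

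$$s_i=\alpha_i\,\sigma_i^NB_{v_i}\sigma_i^N\,\beta_i .$$

Without its separators, $\alpha_i$ consists of at most $N$ increasing words, so it is a subsequence of $U$. Inserting the separators of $\alpha_1,\dots,\alpha_k$ into $U$ at suitable places therefore gives a common supersequence $U'$ of $U,\alpha_1,\dots,\alpha_k$. Obtain $U''$ from $\beta_1,\dots,\beta_k$ in the same way. Then $U'\,H\,X\,H\,U''$ contains each of $s_0,\dots,s_k$ as a subsequence and has length $t$.

**A short supersequence gives a clique.** Fix embeddings of $s_0,\dots,s_k$ in a word of length at most $t$. The two copies of $U$ in $s_0$ and the separators of $s_1,\dots,s_k$ occupy $2|U|+h$ distinct positions. Call the remaining positions *spare*. There are at most $N-k<N$ of them.

For each $i$, the word $s_0$ uses $2N$ positions with letter $\sigma_i$, all between its two copies of $U$. More than $N$ of these are not spare, so they are also used by $s_i$. They cannot all come from the same factor $\sigma_i^N$ of $s_i$. Hence some factor $B_{v_i}$ of $s_i$ is embedded between two of them, and thus between the two copies of $U$.

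Every position between the two copies of $U$ that carries a vertex is spare. So $B_{v_1},\dots,B_{v_k}$ use at most $N-k$ distinct letters, and $(*)$ gives a clique. ∎

**Proof of Theorem 1.** Propositions 4 and 3 turn an instance of Multicolored Clique, in polynomial time, into an equivalent instance of DTW-Mean with $3(k+1)$ binary series of length $N^{O(1)}$. The new parameter is linear in $k$, so all three claims follow from the Fact. ∎

## Appendix. The circular string theorems

Nothing here is needed for Theorem 1.

Let $f$ be a family of functions $f_K:\{0,\dots,K\}\to\mathbb Q$. In **$f$-MSCS** we are given $K$ binary strings of length $n$ and a threshold. We may shift each string circularly. A column with $w$ ones then costs $f_K(w)$, and we ask whether the total cost can be made at most the threshold. Binary **Circular Consensus String** is the case $f_K(w)=\min\{w,K-w\}$.

Following [1], put $f'_K(w)=(f_K(w)-f_K(0))/w$ for $w\ge1$.

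* Call $f$ *grouping* if, for all $K\ge2$, we have $f'_K(2)<f'_K(1)$ and $f'_K(K)<f'_K(w)$ for $1\le w<K$.
* Call $f$ *polynomially bounded* if it is computable in polynomial time, and the values of $f'_K$ and the reciprocals of their nonzero differences are bounded in absolute value by a polynomial in $K$.

**Theorem 5** ([1, Theorems 1 and 2]). *The three conclusions of Theorem 1, with parameter $K$, hold for $f$-MSCS for every polynomially bounded grouping $f$. They also hold for binary Circular Consensus String.*

The periodic frame of ones, the extra string and the final padding step below come from [1]. We replace the vertex blocks of [1], and the analysis of their overlaps, by a Sidon set in the style of Erdős and Turán [8].

*Proof.* Take a Multicolored Clique instance with $k\ge2$. Add a class $V_0=\{0\}$ whose vertex is adjacent to all others, and let $K=k+1$. For $0\le i<j\le k$, let $E_{ij}$ be the set of adjacent pairs in $V_i\times V_j$.

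**Normalization.** Replace $f_K$ by $g(w)=f_K(w)-f_K(0)-wf'_K(K)$. This changes the total cost by a known amount that does not depend on the shifts. Since $f$ is grouping,

$$g(0)=g(K)=0,\qquad \varepsilon:=\min_{0<w<K}g(w)>0,\qquad \eta:=2g(1)-g(2)>0 .$$

Put $a_v=v+3Nv^2$ and $\kappa=\sum_{i<j}(1+|E_{ij}|)$. Let $L$ be the least integer exceeding both $2a_N$ and $\kappa(1+g(1)/\varepsilon)$. It is polynomial in $N$ because $f$ is polynomially bounded.

**Differences.** For $u\ne v$, the residue of $a_v-a_u$ modulo $L$ determines $(u,v)$. Indeed, it determines the integer $a_v-a_u$. Reducing that integer modulo $3N$ gives $v-u$, and we then obtain $v^2-u^2$ and $v+u$.

Let $A_{ij}=\{a_v-a_u:(u,v)\in E_{ij}\}\subseteq\mathbb Z_L$. Consider the $Q=\binom K2$ constraints

$$d_j-d_i\in A_{ij}\qquad(0\le i<j\le k)\tag{2}$$

on $d_1,\dots,d_k\in\mathbb Z_L$, where $d_0=0$. Those with $i=0$ say that $d_j=a_{v_j}$ for some $v_j\in V_j$. The others then say that the $v_j$ are pairwise adjacent. So (2) is solvable exactly when the original graph has a $k$-clique.

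**Strings.** Let $q=Q+1$. We build strings $s_0,\dots,s_k$ indexed by $\mathbb Z_{qL}$. Every string has a *frame* of ones at the multiples of $q$. Number the pairs $i<j$ by $r=1,\dots,Q$. For the $r$-th pair, put a one in $s_i$ at position $r$, and ones in $s_j$ at the positions $r+qd$ with $d\in A_{ij}$. All other entries are zero. There are $\kappa$ ones outside the frames. The threshold is $\kappa g(1)-Q\eta$.

We may assume that $s_0$ is not shifted. Suppose the shift of some $s_j$ is not a multiple of $q$. Then at least $L-\kappa$ frame ones of $s_0$ meet a zero of $s_j$. The cost is at least $(L-\kappa)\varepsilon>\kappa g(1)$, which exceeds the threshold.

Otherwise each $s_j$ is shifted left by $qd_j$ for some $d_j\in\mathbb Z_L$, and the frame columns cost nothing. If $(i,j)$ is the $r$-th pair, only $s_i$ and $s_j$ have ones in the columns congruent to $r$ modulo $q$. The single such one of $s_i$ meets a one of $s_j$ exactly when $d_j-d_i\in A_{ij}$. The cost is therefore $\kappa g(1)$, minus $\eta$ for each satisfied constraint in (2). This proves the claim for $f$-MSCS.

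**Circular Consensus String.** Add $K-2$ all-one strings to $K$ given strings. A column with $w$ original ones then has consensus cost $f_K(w):=\min\{w+K-2,\,K-w\}$. Here $f'_K(w)=2/w-1$, so this $f$ is grouping and polynomially bounded. We have thus reduced a hard case of $f$-MSCS to Circular Consensus String with $2K-2$ strings. ∎
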